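\documentclass[10pt]{amsart}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\underline u}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Solvability Criteria for Curvature Equations]
{Solvability Criteria for the Dirichlet Problem for Curvature Equations in Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the classical solvability of the Dirichlet problem for graphs of prescribed curvature over a domain in a Riemannian manifold. The curvature function is subject only to the fundamental structure conditions. The problem is solvable for all boundary values exactly when the equation has a subsolution and the boundary satisfies the Serrin condition. A subsolution with the given boundary values suffices on every mean convex domain, and more generally under a sharp inequality for the boundary curvatures. No convex function on the domain and no convexity of the subsolution are needed.
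\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the problem
\begin{align}
\label{eq} F[u]=f(\kappa[u])&=\Psi(x,u)\quad\text{in }\Omega,\\
\label{bc} u&=\varphi\quad\text{on }\partial\Omega
\end{align}
has a classical solution. Here $\Omega$ is a connected, relatively compact domain with nonempty boundary in a smooth Riemannian manifold $(M^n,\sigma)$, $n\ge2$. The vector $\kappa[u]$ lists the principal curvatures of the graph of $u$ in $M\times\R$ with respect to the upward normal. The model cases are $f=S_k^{1/k}$ and $f=(S_k/S_l)^{1/(k-l)}$, where $S_k$ is the $k$-th elementary symmetric function.

In Euclidean space the mean curvature case goes back to Serrin \cite{Se}. Caffarelli, Nirenberg and Spruck \cite{CNS5} treated a general class of functions $f$ for constant data on strictly convex domains. General data were reached by Ivochkina \cite{Iv} for $S_k$, and by Ivochkina, Lin and Trudinger \cite{ILT} for the quotients, through inequalities special to these functions. For general $f$, Trudinger \cite{T90} found Lipschitz viscosity solutions, and Sheng, Urbas and Wang \cite{SUW} proved interior curvature bounds. Guan and Spruck \cite{GS} solved the problem in the locally convex class, given a locally strictly convex subsolution.

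The work closest to ours is that of de Lira and Cruz \cite{LC}. They state two existence theorems in Riemannian manifolds: one under the Serrin condition, and one for mean convex domains with a subsolution that is strictly convex near the boundary. Both require a strictly convex function on $\Ob$, and both require
\begin{equation}\label{extra}
\sum f_i\kappa_i\ge c_0,\qquad f_i\ge c_0\ \text{ if }\kappa_i<0,\qquad (f_1\cdots f_n)^{1/n}\ge c_0
\end{equation}
for some $c_0>0$. These are real restrictions. The convex function excludes every domain containing a closed geodesic, and the last inequality fails for $S_n/S_{n-1}$, where $f_i=f^2/\kappa_i^2$. Convexity of the subsolution near the boundary is also assumed in \cite{Cr}. For Hessian equations, Guan \cite{G14,G23} has since shown that an admissible subsolution is enough. His argument does not carry over directly, because $F[u]$ is not concave in the pair $(\nabla u,\nabla^2u)$; see the discussion in the introduction of \cite{JS}. We remove all these additional hypotheses.

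Let $\Gamma\ne\R^n$ be an open convex symmetric cone with vertex at $0$ that contains the positive cone $\Gamma^+$. Fix $0<\alpha<1$. Let $f\in C^{2,\alpha}_{\rm loc}(\Gamma)$ be symmetric, with
\begin{equation}\label{f1}
f_i=\partial f/\partial\kappa_i>0,\qquad f\text{ concave}.
\end{equation}
We call $\psi\in\R$ an \emph{allowed level} if
\begin{equation}\label{f2}
\limsup_{\kappa\to\kappa^0}f(\kappa)<\psi<\sup_\Gamma f\ \ \text{for all }\kappa^0\in\partial\Gamma,
\qquad \sum f_i\kappa_i\ge0\ \text{ on }\{f=\psi\}.
\end{equation}
Throughout the paper $\partial\Omega\in C^{4,\alpha}$, $\varphi\in C^{4,\alpha}(\Ob)$, $\Psi\in C^{2,\alpha}_{\rm loc}(\Ob\times\R)$, and
\begin{equation}\label{f3}
\Psi_t\ge0,\qquad\text{every value of $\Psi$ is an allowed level}.
\end{equation}
In the usual setting, where $f>0$ in $\Gamma$ and $f=0$ on $\partial\Gamma$, the last inequality in \eqref{f2} follows from concavity. The second condition in \eqref{f3} then just says $0<\Psi<\sup f$. The structure conditions of \cite{LC} imply \eqref{f1} and \eqref{f3}. H\"older continuity of $D^2f$ is used only for Schauder theory.

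A function is \emph{admissible} if $\kappa[u]\in\Gamma$ everywhere. We set $f=-\infty$ outside $\Gamma$. A \emph{subsolution} is a function $w\in C^2(\Ob)$ with $F[w]\ge\Psi(x,w)$ on $\Ob$, and a \emph{supersolution} satisfies the reverse inequality. Thus solutions and subsolutions are admissible, while supersolutions need not be. Let $\nu$ be the inner unit normal of $\partial\Omega$, and let $\kappa'\in\R^{n-1}$ be its principal curvatures, positive for Euclidean balls.

\begin{theorem}\label{T1}
Assume \eqref{f1} and \eqref{f3}.

\noindent{\rm(a)} Suppose that \eqref{eq} has a subsolution, with arbitrary boundary values, and that
\begin{equation}\label{serrin}
f(\kappa'(y),0)\ge\Psi(y,\varphi(y))\quad\text{for all }y\in\partial\Omega.
\end{equation}
Then \eqref{eq}--\eqref{bc} has a unique solution $u\in C^{4,\alpha}(\Ob)$.

\noindent{\rm(b)} The problem is solvable in $C^{4,\alpha}(\Ob)$ for every $\varphi$ if and only if \eqref{eq} has a subsolution and $f(\kappa'(y),0)\ge\Psi(y,t)$ on $\partial\Omega\times\R$.
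\end{theorem}

Part (a) is the main theorem of \cite{LC} without \eqref{extra} and without the convex function. In nonnegative curvature we can also construct the subsolution. This extends Serrin's theorem on constant mean curvature graphs to all $f$.

\begin{corollary}\label{C}
Assume \eqref{f1} and \eqref{f3}. Suppose that $\Psi$ is constant and that $\Ob$ has nonnegative sectional curvature. Then \eqref{eq}--\eqref{bc} is solvable in $C^{4,\alpha}(\Ob)$ for every $\varphi$ if and only if $f(\kappa',0)\ge\Psi$ on $\partial\Omega$.
\end{corollary}

Both results rest on a criterion for a single boundary function on an arbitrary domain. Let $\cS_\varphi$ be the set of subsolutions equal to $\varphi$ on $\partial\Omega$.

\begin{theorem}\label{T2}
Under \eqref{f1} and \eqref{f3} the following are equivalent.
\begin{quotation}
\noindent{\rm(i)} Problem \eqref{eq}--\eqref{bc} has a solution in $C^{4,\alpha}(\Ob)$.\\
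{\rm(ii)} There are a subsolution and a supersolution equal to $\varphi$ on $\partial\Omega$.\\
{\rm(iii)} $\cS_\varphi\ne\emptyset$ and $\sup\{w_\nu(y):w\in\cS_\varphi,\ y\in\partial\Omega\}<\infty$.
\end{quotation}
The solution is unique. If
\begin{equation}\label{upper}
f(-\kappa'(y),0)\le\Psi(y,\varphi(y))\quad\text{for all }y\in\partial\Omega,
\end{equation}
then the problem is solvable if and only if $\cS_\varphi\neq\emptyset$.
\end{theorem}

Condition \eqref{upper} holds wherever $(-\kappa',0)\notin\Gamma$. It therefore holds when $\partial\Omega$ has nonnegative mean curvature, and on every domain when $\Gamma=\Gamma^+$. It is sharp: on thin Euclidean annuli that violate it, there are data with a subsolution and no solution (Proposition \ref{annulus}). So the literal analogue of Guan's theorem is false. To our knowledge, Theorem \ref{T2} is new already for $S_k^{1/k}$, $1<k<n$, on mean convex domains in $\R^n$. We do not treat degenerate equations, or right-hand sides that depend on the normal.

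The proof has three main ingredients. First, for a strict subsolution $\uu$, the ambient function $e^{a(\uu(x)-t)}$ satisfies the subsolution inequality on \emph{every} tangent hyperplane of $\Ob\times\R$. Exponentiating a defining function is a classical device; here it replaces both convexity hypotheses of \cite{LC}. Second, $f_r\kappa_r$ is relatively small whenever $\kappa_r$ is much larger than the negative curvatures (Lemma \ref{slow}). This replaces the special inequalities for $S_k$. Third, we bound the mixed boundary derivatives by estimating the slope of the level sets of $u-\uu$, rather than the tangential derivatives of $u-\uu$.

Several tools come from earlier work. The quadratic term in the tangential derivatives is Ivochkina's \cite{Iv}, and we use it as in \cite{G14}. The double normal estimate adapts Trudinger's minimum point argument \cite{T95}. The boundary barriers follow \cite{Se,T90,LC}, and the global curvature estimate follows the scheme of \cite{CNS5,SUW,LC}.

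Section \ref{s2} contains the algebraic lemmas and the constructions with subsolutions. The $C^1$ estimates occupy Sections \ref{s3} and \ref{s4}, and the $C^2$ estimates Sections \ref{s5} and \ref{s6}. The existence statements are proved in Section \ref{s7}, and the nonexistence statements in Section \ref{s8}.

\section{Preliminaries}\label{s2}

For a symmetric form $B$ on an $n$-dimensional Euclidean space, let $F(B)$ be the value of $f$ at its eigenvalues. We use the following standard facts \cite{CNS3,Ge}. The function $F$ is concave and nondecreasing. At an admissible matrix $\diag(\kappa)$ its first derivatives are $F^{ij}=f_i\delta_{ij}$, and $f_i\le f_j$ if $\kappa_i\ge\kappa_j$. Moreover
\begin{equation}\label{second}
F^{ij,kl}\eta_{ij}\eta_{kl}=\sum f_{ij}\eta_{ii}\eta_{jj}+\sum_{i\ne j}\frac{f_i-f_j}{\kappa_i-\kappa_j}\eta_{ij}^2,
\end{equation}
where the quotients are read as limits when $\kappa_i=\kappa_j$. We write $\one=(1,\dots,1)$, $K_\psi=\{f\ge\psi\}$, and
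\[
\cF=\sum f_i,\quad \cH=\sum f_i\kappa_i,\quad \cQ=\sum f_i\kappa_i^2,\quad s=1+\max\{0,-\min_i\kappa_i\}.
\]
Since $0\notin\Gamma$, averaging over permutations shows that $\sum\kappa_i>0$ in $\Gamma$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{alg}
Let $\psi_0$ be an allowed level and let $\psi_0\le\psi_1<\sup f$.

\noindent{\rm(a)} The set $K_{\psi_0}$ is closed in $\R^n$, and $\sum\kappa_i\ge c$ on it. For $\lambda\in K_{\psi_0}$ and $\theta\ge1$ we have $f(\theta\lambda)\ge f(\lambda)$; in particular $\psi_1$ is allowed. If $A$ is admissible and $F(B)\ge\psi_0$, then $F^{ij}(A)B_{ij}\ge0$.

\noindent{\rm(b)} On $\{\psi_0\le f\le\psi_1\}$ we have, for every index $r$,
\begin{gather}
\label{a1}\cF\ge c,\qquad 0\le\cH\le C\cF,\qquad \sum f_i|\kappa_i|\le Cs\cF,\\
\label{a2}\cH^2\le nf_r\cQ\quad\text{if }\kappa_r\le0,\\
\label{a3}\sum_{i\ne r}f_i\kappa_i^2\ge cs^2\cF-C\cF .
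\end{gather}
\end{lemma}

\begin{proof}
(a) Closedness follows from \eqref{f2}. The lower bound for $\sum\kappa_i$ then follows by averaging. The convex set $K_{\psi_0}$ is the intersection of the half-spaces $\{\lambda:Df(\kappa)\cdot\lambda\ge Df(\kappa)\cdot\kappa\}$ with $f(\kappa)=\psi_0$. By \eqref{f2}, each is mapped into itself by dilations $\theta\ge1$. So the concave function $\theta\mapsto f(\theta\lambda)$ is bounded below on $[1,\infty)$, and hence nondecreasing. For the last claim, let $\theta\to\infty$ in
\[
\psi_0\le F(\theta B)\le F(A)+F^{ij}(A)(\theta B-A)_{ij}.
\]

(b) Choose $R$ with $f(R\one)>\psi_1$. Concavity gives $R\cF-\cH\ge f(R\one)-\psi_1$, and (a) gives $\cH\ge0$. Also $\sum f_i|\kappa_i|\le\cH+2s\cF$. This proves \eqref{a1}.

If $\kappa_r\le0$, then $f_i\le f_r$ whenever $\kappa_i>0$. Hence
\[
(\cH+f_r|\kappa_r|)^2\le\Big(\sum_{\kappa_i>0}f_i\kappa_i\Big)^2\le nf_r\sum_{\kappa_i>0}f_i\kappa_i^2 .
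\]
This gives \eqref{a2}, and also $f_r\kappa_r^2\le n\sum_{i\ne r}f_i\kappa_i^2$. If the least entry $\kappa_j$ is negative, then $f_j\kappa_j^2\ge(s-1)^2\cF/n$. So \eqref{a3} holds whether or not $j=r$. It is trivial when $s=1$.
\end{proof}

For the large curvatures, the last bound in \eqref{a1} improves.

\begin{lemma}\label{slow}
For each $\epsilon>0$ there is $R_\epsilon\ge1$ such that, on $\{\psi_0\le f\le\psi_1\}$,
\[
\kappa_r\ge R_\epsilon s\quad\Longrightarrow\quad f_r\kappa_r\le\epsilon s\cF .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are points $\kappa^j=s_j\lambda^j$ of this set, with $s_j=s(\kappa^j)$, such that $\lambda^j_r\to\infty$ and $f_r(\kappa^j)\lambda_r^j>\epsilon\cF(\kappa^j)$. The entries of $\lambda^j$ are bounded below. If the $s_j$ are bounded, we replace them by $1$ and $\lambda^j$ by $\kappa^j$, which preserves these properties. Along a subsequence, $s_j$ is then nondecreasing, $f(\kappa^j)$ converges, and each $\lambda_i^j$ converges in $(-\infty,\infty]$.

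Put $\delta=\epsilon/4$. The bound $\cF\ge c$, applied with a slightly larger $\psi_1$, gives $f(\kappa^l+\delta\one)\ge f(\kappa^l)+c_\delta$ with $c_\delta>0$ independent of $l$. Fix $l$ large, and then take $j$ much larger. By Lemma \ref{alg}(a),
\[
f\big(s_j(\lambda^l+\delta\one)\big)\ge f\big(s_l(\lambda^l+\delta\one)\big)\ge f(\kappa^l+\delta\one)>f(\kappa^j).
\]
Entries with a finite limit satisfy $|\lambda_i^l-\lambda_i^j|\le\delta$. The others, which include the $r$-th, satisfy $\lambda^j_i-\lambda^l_i\ge\lambda^j_i/2>0$. By concavity,
\[
0<\sum f_i(\kappa^j)(\lambda^l_i+\delta-\lambda^j_i)\le2\delta\cF(\kappa^j)-\tfrac12f_r(\kappa^j)\lambda_r^j<0,
\]
a contradiction.
\end{proof}

We turn to the geometry of the graph $\Sigma$ of $u$. The connections of $M$, $M\times\R$ and $\Sigma$ are $\nabla$, $\bar\nabla$ and $\nabla'$. Functions and vector fields on $\Ob$ are identified with their lifts to $\Sigma$. With $W=\sqrt{1+|\nabla u|^2}$, the normal, the metric and the second fundamental form are
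\[
N=(\partial_t-\nabla u)/W,\qquad g=\sigma+du\otimes du,\qquad h=\nabla^2u/W .
\]
On $\Sigma$, a subscript $i$ denotes a derivative or a component in a $g$-orthonormal basis $e_i$ of principal directions.

Let $u$ solve \eqref{eq}, and put $L=F^{ij}\nabla'_i\nabla'_j$. For a function $\phi$ on $M\times\R$,
\begin{equation}\label{Lphi}
L\phi=\sum f_i\bar\nabla^2\phi(e_i,e_i)+\langle\bar\nabla\phi,N\rangle\cH .
\end{equation}
Let $Z$ be a vector field on $M\times\R$ with tangential part $Z^\top$, and let $z=\langle N,Z\rangle$. The Weingarten and Codazzi equations, together with $\sum f_ih_{ii;k}=\langle\bar\nabla\Psi,e_k\rangle$, give
\begin{align}
\label{z1} z_i={}&-\kappa_i\langle Z,e_i\rangle+\langle N,\bar\nabla_iZ\rangle,\\
\label{z2} Lz+\cQ z={}&-\langle\bar\nabla\Psi,Z^\top\rangle+\sum f_i\bar R(e_i,Z^\top,e_i,N)\\
\notag&-2\sum f_i\kappa_i\langle\bar\nabla_iZ,e_i\rangle+\cH\langle\bar\nabla_NZ,N\rangle+\sum f_i\langle\bar\nabla^2_{ii}Z,N\rangle .
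\end{align}
Here $\bar R$ is the ambient curvature tensor, whose sign convention will play no role.

The remaining lemmas concern subsolutions. A subsolution $w$ is \emph{strict} if $F[w]>\Psi(x,w)$. Let $d$ be the distance to $\partial\Omega$. The \emph{regularized maximum} $\mathfrak m$ is the convolution of $\max(t_1,\dots,t_m)$ with an even mollifier supported in $[-\eta,\eta]^m$. It is convex and lies between $\max$ and $\max+\eta$. Its partial derivatives $\mathfrak m_j$ are nonnegative and sum to $1$, and $\mathfrak m_j=0$ where $t_j<\max-2\eta$.

\begin{lemma}\label{strict}
Every subsolution $w$ is a $C^2$ limit of strict subsolutions with the same boundary values. If $w\in\cS_\varphi$, these may be taken in $C^{4,\alpha}(\Ob)$. If $\bar u$ is a supersolution and $w\le\bar u$ on $\partial\Omega$, then $w\le\bar u$ in $\Omega$.
\end{lemma}

\begin{proof}
The linearization of \eqref{eq} at $w$ is $\mathcal P-\Psi_t$, where $\mathcal P$ is elliptic, has continuous coefficients and has no zeroth order term. Since $\Ob$ is connected and has nonempty boundary, it carries a smooth function $\zeta$ without critical points. For large $k$ and suitable $C_1$, the function $z_1=e^{k\zeta}-C_1$ is negative and $\mathcal Pz_1>0$. Likewise $z_2=C_2(e^{-kd}-1)$ satisfies $\mathcal Pz_2>0$ in a collar of $\partial\Omega$. Choose $C_2$ so that $z_2<z_1$ on the inner edge of the collar.

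The regularized maximum $z$ of $z_1$ and $z_2$, continued by $z_1$, satisfies $z\le0$ and $\mathcal Pz>0$, and it vanishes on $\partial\Omega$. Hence $w+\epsilon z$ is a strict subsolution for small $\epsilon>0$. Strictness is an open condition in $C^2$. So if $w\in\cS_\varphi$, we may mollify and then subtract a $C^{4,\alpha}$ extension, small in $C^2$, of the error in the boundary values.

For the comparison we may now assume that $w$ is strict. At a positive interior maximum of $w-\bar u$ we would have $F[\bar u]\ge F[w]>\Psi(x,w)\ge\Psi(x,\bar u)$, which is impossible.
\end{proof}

\begin{lemma}\label{convex}
Let $w$ be a strict subsolution on a compact set $E\subset\Ob$. There is $\varepsilon\in(0,1)$ such that, for all large $a$, the function $\phi=e^{a(w(x)-t)}$ and the form $B=\bar\nabla^2\phi/|\bar\nabla\phi|$ satisfy
\[
F(B|_P-\varepsilon I)>\Psi(x,w(x)+\varepsilon)
\]
for every $(x,t)\in E\times\R$ and every hyperplane $P\subset T_{(x,t)}(M\times\R)$.
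\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that $f(\kappa[w]-2\varepsilon\one)>\Psi(x,w+\varepsilon)$ on $E$. Let $W$, $N$ and $h$ refer to the graph of $w$. Then $B=W^{-1}\nabla^2w+aW\,N\otimes N$, and $B$ restricts to $h$ on $N^\perp$. By the Cauchy inequality,
\[
B\ge(h-\varepsilon I)\oplus(a-C/\varepsilon)\quad\text{on }N^\perp\oplus\R N .
\]
For large $a$, the $n$ smallest eigenvalues of $B$ therefore dominate those of $h-\varepsilon I$, in increasing order. By Cauchy's interlacing theorem, so do the eigenvalues of $B|_P$.
\end{proof}

As a first application, subsolutions can be patched by Richberg's method \cite{Ri}, despite the lack of concavity in the gradient.

\begin{lemma}\label{glue}
Let $V_1,\dots,V_m$ be relatively open sets covering $\Ob$, and let $w_j$ be a strict subsolution on $\overline V_j$. Put $U(x)=\max\{w_j(x):x\in V_j\}$, and suppose that $w_j<U$ on $\overline V_j\setminus V_j$ for each $j$. Then there is a strict subsolution $w$ on $\Ob$. If $\partial\Omega\subset V_1$ and $w_1$ exceeds the other $w_j$ on $\partial\Omega$, we may take $w=w_1$ there.
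\end{lemma}

\begin{proof}
The hypothesis makes $U$ continuous. Take $\varepsilon$ and $a$ from Lemma \ref{convex}, valid for all $j$. Let $\phi_j=e^{a(w_j-t)}$ over $V_j$ and $\phi_j=0$ elsewhere, and put $\Phi=\mathfrak m(\phi_1,\dots,\phi_m)$ with $\eta$ small.

In the region $e^{a(U-t)}>1/2$, the function $\Phi$ does not depend on $\phi_j$ near $\overline V_j\setminus V_j$. So $\Phi$ is $C^2$ there, and $\partial_t\Phi<0$. Hence $\{\Phi=1\}$ is the graph of some $w\in C^2(\Ob)$. On this graph, $\mathfrak m_j>0$ implies $\phi_j\ge1-3\eta$, and so $w\le w_j+\varepsilon$. Its second fundamental form on the tangent space $P$ is
\[
\frac{\bar\nabla^2\Phi|_P}{|\bar\nabla\Phi|}\ \ge\ \sum_j\frac{\mathfrak m_j|\bar\nabla\phi_j|}{|\bar\nabla\Phi|}\,B_j|_P .
\]
The coefficients sum to at least $1$, by the triangle inequality. Each form that occurs satisfies $F(B_j|_P)>\Psi(x,w)$. Concavity and Lemma \ref{alg}(a) now give $F[w]>\Psi(x,w)$. The last assertion holds for small $\eta$.
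\end{proof}

\section{Height and Boundary Gradient Estimates}\label{s3}

An admissible function has positive mean curvature, so it has no interior maximum. Hence
\begin{equation}\label{height}
w\le\max_{\partial\Omega}\varphi\quad\text{for all }w\in\cS_\varphi .
\end{equation}
In the existence proofs, conditions \eqref{serrin} and \eqref{upper} enter through the following statement.

\begin{proposition}\label{barrier}
{\rm(a)} If \eqref{upper} holds, then $w_\nu\le C$ on $\partial\Omega$ for all $w\in\cS_\varphi$.

\noindent{\rm(b)} If \eqref{serrin} holds and \eqref{eq} has a subsolution, then $\cS_\varphi\ne\emptyset$.
\end{proposition}

\begin{proof}
Fix $\Lambda>0$. For $b,k\ge1$ put
\[
w^\pm=\varphi\pm\omega(d),\qquad\omega(d)=b^{-1}\log(1+kd),\qquad 0\le d\le d_1=(e^{b\Lambda}-1)/k .
\]
Then $\omega(d_1)=\Lambda$. With $p=\omega'$ we have $\omega''=-bp^2$ and $d\le1/p$. For fixed $b$, $p\to\infty$ uniformly as $k\to\infty$. The constants below are independent of $b$ and $k$, once $p$ is large.

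Let $y\in\partial\Omega$ be nearest to $x$. Let $E_1,\dots,E_{n-1}$ be orthonormal principal directions of the level set of $d$ at $x$, and let $E_n=\nabla d$. The vectors
\[
E_\beta-\frac{E_\beta w^\pm}{E_nw^\pm}E_n\quad(\beta<n),\qquad \frac1pE_n
\]
are orthonormal for the metric of the graph of $w^\pm$, up to errors $O(1/p)$. Also $W=p+O(1)$, and
\[
\nabla^2w^\pm=\nabla^2\varphi\pm p\nabla^2d\mp bp^2\,\nabla d\otimes\nabla d .
\]
So in a suitable orthonormal basis the second fundamental form is
\[
h^\pm=\mp\Big(\diag(\kappa'(y),0)+\frac bp\,\zeta\otimes\zeta\Big)+O(1/p),\qquad\tfrac12\le|\zeta|\le C,
\]
where $\zeta$ represents the covector $(p^3/W)^{1/2}\sigma(\nabla d,\cdot)$. If $A$ lies in a fixed compact set of admissible matrices and $b/p$ is small, ellipticity gives
\begin{equation}\label{gain}
F\Big(A+\frac bp\,\zeta\otimes\zeta+O(1/p)\Big)\ge F(A)+\frac{cb-C}p .
\end{equation}
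Finally, $|\Psi(x,\varphi(x))-\Psi(y,\varphi(y))|\le C/p$. In both parts we choose $b$ large and then $k$ large.

(a) Suppose that $F(h^+)\ge\Psi(x,w^+)$ at some $x$. Then $F(h^+)\ge\min\Psi(\cdot,\varphi)$ and $h^+$ is bounded. By Lemma \ref{alg}(a), $h^+$ lies in a fixed compact set of admissible matrices. Now \eqref{gain} with $A=h^+$ gives $f(-\kappa'(y),0)>\Psi(y,\varphi(y))$, contrary to \eqref{upper}. So $F[w^+]<\Psi(x,w^+)$ in the collar.

Take $\Lambda>\operatorname{osc}_{\Ob}\varphi$. By \eqref{height} and the maximum principle argument of Lemma \ref{strict}, every $w\in\cS_\varphi$ satisfies $w\le w^+$ in the collar. This bounds $w_\nu$.

(b) By \eqref{serrin} and \eqref{gain} with $A=\diag(\kappa'(y),0)$, the function $w^-$ is a strict subsolution in the collar. Let $w_2$ be a strict subsolution on $\Ob$. Since $\Psi_t\ge0$, we may subtract a constant so that $w_2<\varphi$. Take $\Lambda>\max(\varphi-w_2)$, and apply Lemma \ref{glue} with $w_1=w^-$, $V_1=\{d<d_1\}$ and $V_2=\Ob$.
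\end{proof}

We now fix the setting for Sections \ref{s4}--\ref{s6}. Let $\uu\in\cS_\varphi\cap C^{4,\alpha}(\Ob)$ be strict. Let $u\in C^{4,\alpha}(\Ob)$ solve \eqref{eq}--\eqref{bc}, with $u_\nu\le C_0$ on $\partial\Omega$. Let $\psi_0\le\psi_1$ be allowed levels that bound $\Psi$ on $\Ob\times[\min\uu,\max\varphi+1]$. Constants may depend on $f$, $\sigma$, $\Omega$, $\uu$, $C_0$, $\psi_0$, $\psi_1$, the $C^2$ norm of $\Psi$ on that set, and a positive lower bound for $F[\uu]-\Psi(x,\uu)$. No condition is placed on the curvature of $\partial\Omega$.

Put $v=u-\uu$. Adding to $\uu$ a small multiple of a defining function that is positive in $\Omega$ gives another subsolution. So Lemma \ref{strict} and \eqref{height} yield
\begin{equation}\label{C0}
|u|\le C,\quad v\ge cd\quad\text{in }\Omega;\qquad c\le v_\nu\le C,\quad|\nabla u|\le C\quad\text{on }\partial\Omega .
\end{equation}

\section{The Global Gradient Estimate}\label{s4}

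Apply Lemma \ref{convex} to $\uu$. On $\Sigma$ the resulting function is $\phi=e^{-av}$. By \eqref{Lphi} and $\cH\ge0$,
\[
L\phi\ge|\bar\nabla\phi|\,(F^{ij}B_{ij}-\cH).
\]
Lemma \ref{alg}(a) gives $F^{ij}B_{ij}\ge\varepsilon\cF$. Where $v\le\varepsilon$ we have $F(B|_{T\Sigma}-\varepsilon I)>F(h)$, so concavity gives $F^{ij}B_{ij}\ge\varepsilon\cF+\cH$. Thus
\begin{equation}\label{key}
L\phi\ge c\cF-C\cH\ \text{ on }\Sigma,\qquad L\phi\ge c\cF\ \text{ on }\{v\le\varepsilon\},\qquad|\nabla'\phi|\le C .
\end{equation}
These constants do not depend on $\nabla u$.

\begin{proposition}\label{grad}
We have $|\nabla u|\le C$ on $\Ob$.
\end{proposition}

\begin{proof}
Let $\tau=\langle N,\partial_t\rangle=1/W$ and $T=\nabla'u=\partial_t-\tau N$. Since $\partial_t$ is parallel, \eqref{z1}, \eqref{z2} and $\cF\ge c$ give
\begin{equation}\label{tau}
\tau_i=-\kappa_iT_i,\qquad L\tau=-\tau\cQ-\Psi_t+O(\tau\cF).
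\end{equation}
As $\Psi_t\ge0$, it follows that
\[
L\log W\ge\cQ+\sum f_i(\log W)_i^2-C\cF .
\]
Also $Lu=\tau\cH\ge0$. Consider $\Theta=\log W+\beta\phi+ku$ with $k>0$. By \eqref{key} we can fix $\beta$ so that
\[
L\Theta\ge\cQ+\sum f_i(\log W)_i^2+\cF-C_1\cH,
\]
with $C_1$ independent of $k$.

Suppose that $\Theta$ has an interior maximum at which $W\ge2$. There $|T|^2\ge3/4$, so $T_r^2\ge1/(2n)$ for some $r$. Moreover
\[
W\kappa_rT_r=(\log W)_r=-kT_r-\beta\phi_r .
\]
For large $k$ this forces $\kappa_r<0$ and $(\log W)_r^2\ge k^2/(8n)$. By \eqref{a2},
\[
\cQ+\frac{k^2}{8n}f_r\ge k\Big(\frac{f_r\cQ}{2n}\Big)^{1/2}\ge\frac k{2n}\cH .
\]
If also $k\ge2nC_1$, then $L\Theta\ge\cF>0$, a contradiction. So the maximum lies on $\partial\Omega$ or in $\{W<2\}$, and \eqref{C0} completes the proof.
\end{proof}

\section{Second Derivative Estimates at the Boundary}\label{s5}

Let $\Pi$ be the second fundamental form of $\partial\Omega$. Since $v=0$ there,
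\begin{equation}\label{tan}
\nabla^2u=\nabla^2\uu-v_\nu\Pi\quad\text{on }T\partial\Omega .
\end{equation}
This bounds the tangential derivatives. For the others we work in a collar $\Omega_0=\{d<d_0\}$ of uniform width, on whose closure $d$ is $C^4$ and $v\le\varepsilon$. We extend $\nu$ as $\nabla d$. By \eqref{C0}, \eqref{key} and Proposition \ref{grad}, the function $D=1-e^{-av}$ satisfies
\begin{equation}\label{D}
LD\le-c\cF,\qquad cd\le D\le Cd\quad\text{in }\Omega_0 .
\end{equation}

Let $X$ be a fixed $C^2$ vector field on the closed collar. The ambient field $Z=X+(X\uu)\partial_t$ has $\langle N,Z\rangle=-\tau\,Xv$. Define
\[
\cL w=Lw+2\sum f_i(\log\tau)_iw_i,
\]
so that $\tau\cL w=(L+\cQ)(\tau w)-w\,(L+\cQ)\tau$. From \eqref{z1}, \eqref{z2} and \eqref{a1} we obtain
\begin{equation}\label{Xv}
(Xv)_i=W\kappa_i\,g(X,e_i)+O(1),\qquad\cL(Xv)=O(s\cF).
\end{equation}

Choose $C^2$ fields $X_1,\dots,X_m$ that span the tangent space of the level set of $d$ at each point of the closed collar. Put $\xi=(X_1v,\dots,X_mv)$, so that $\xi=0$ on $\partial\Omega$. If $\eta$ is a $g$-unit normal to their span, then $\sum_lg(X_l,e_i)^2\ge c(1-\eta_i^2)$. At most one index has $\eta_i^2>1/2$. So \eqref{Xv} and \eqref{a3} give
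\begin{equation}\label{G}
G:=\sum f_i|\xi_i|^2\ge cs^2\cF-C\cF,\qquad|\kappa_i|\le C\big(1+|\xi_i|+|(v_\nu)_i|\big).
\end{equation}

The next lemma carries one-sided bounds for $v_\nu$ from the boundary into the collar. It is used in both of the remaining estimates.

\begin{lemma}\label{normal}
Let $\mu\in C^2(\Ob)$ and fix a sign. If $\pm(v_\nu-\mu)\le0$ on $\partial\Omega$, then $\pm(v_\nu-\mu)\le Cd$ in $\Omega_0$, where $C$ depends also on $|\mu|_{C^2}$.
\end{lemma}

\begin{proof}
Let $w=\pm(v_\nu-\mu)+|\xi|^2$. Since $\cL\mu=O(s\cF)$, \eqref{Xv} gives $\cL w\ge2G-Cs\cF$. By \eqref{G}, $|\kappa_i|\le C(1+|\xi_i|+|w_i|)$. Hence
\[
|\cL w-Lw|\le C\sum f_i|\kappa_i||w_i|\le G+C\cF+C\sum f_iw_i^2 .
\]
Also $G-Cs\cF\ge-C\cF$ by \eqref{G}. So $Le^{kw}\ge-C\cF$ for a large fixed $k$. For large $b$, \eqref{D} and the maximum principle give $kw\le e^{kw}-1\le bD$ in $\Omega_0$.
\end{proof}

\subsection{The Mixed Derivatives}

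By \eqref{C0} and Lemma \ref{normal} with constant $\mu$, we may decrease $d_0$ to a uniform positive value for which $v_\nu\ge c$ in $\Omega_0$. We can then define the bounded quantities
\[
p=1/v_\nu,\qquad q=(q^1,\dots,q^m)=\xi/v_\nu,\qquad E_l=X_l-q^l\nu .
\]
The fields $E_l$ satisfy $E_lv=0$, and they span $\ker dv$ uniformly. By \eqref{Xv},
\begin{equation}\label{qp}
q^l_i=pW\kappa_i\,g(E_l,e_i)+O(1),\qquad p_i=-p^2W\kappa_i\,g(\nu,e_i)+O(1).
\end{equation}
The argument for \eqref{G} now gives
\begin{equation}\label{G2}
G':=\sum f_i|q_i|^2\ge cs^2\cF-C\cF,\qquad|\kappa_i|\le C(1+|q_i|+|p_i|).
\end{equation}
Set $\cL'w=\cL w+2\sum f_i(\log v_\nu)_iw_i$. Then $v_\nu\cL'w=\cL(v_\nu w)-w\cL v_\nu$. Therefore $\cL'q$ and $\cL'p$ are $O(s\cF)$.

\begin{proposition}\label{mixed}
We have $|\nabla^2u(X,\nu)|\le C$ for all unit vectors $X$ tangent to $\partial\Omega$.
\end{proposition}

\begin{proof}
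Let $\rho=1+\sup_{\Omega_0}p-p$, so that $1\le\rho\le C$. For a unit vector $\mathbf e\in\R^m$ and $0<\delta<1$, put
\[
\hat q=q+\delta\mathbf e,\qquad\lambda=|\hat q|,\qquad w=\frac{\lambda^2-\delta^2}{\rho}.
\]
Then $w=0$ on $\partial\Omega$. We will choose $k\ge1$, then $b\ge1$, then $\delta$, so that
\begin{equation}\label{goal}
e^{kw}-1\le bD\quad\text{in }\Omega_0 .
\end{equation}
In this proof $c$, $C$, $c_1$ and $C_1$ are independent of these three parameters and of the parameter $\epsilon$ below.

If $b$ is large in terms of $k$, then \eqref{goal} holds on $\partial\Omega_0$. Suppose that $e^{kw}-1-bD$ has a positive interior maximum. All computations are made at that point. There $0<w\le\lambda^2\le C\lambda$, and
\begin{equation}\label{crit}
\nabla'w=\beta\,\nabla'v\quad\text{with }0<\beta\le Cb .
\end{equation}
Differentiating $\rho w=|\hat q|^2-\delta^2$ gives
\begin{gather}
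\label{dw}\rho w_i=2\hat q\cdot q_i+wp_i,\\
\notag\rho\cL'w=2G'+2\hat q\cdot\cL'q+w\cL'p+2\sum f_iw_ip_i .
\end{gather}
Put $J_i=f_i(1+|\kappa_i|)|w_i|$. Both $\cL'w-Lw$ and $\sum f_iw_ip_i$ are $O(\sum J_i)$. So \eqref{G2} yields
\begin{equation}\label{Lw}
Lw\ge c_1(G'+s^2\cF)-C\cF-C_1\sum J_i .
\end{equation}
By \eqref{qp} and \eqref{dw},
\begin{equation}\label{V}
w_i=\kappa_iV_i+O(\lambda),\qquad V=\frac{pW}\rho\Big(2\sum_l\hat q^{\,l}E_l-wp\,\nu\Big),\qquad|V|\le C\lambda .
\end{equation}
We claim that, for suitable $k$ and $\delta$,
\begin{equation}\label{claim}
Lw+k\sum f_iw_i^2\ge-C\cF .
\end{equation}

\emph{Case I: $\lambda\ge2\delta$.} Here $w\ge c\lambda^2$. Since $E_lv=0$, we have $Vv=-pWw/\rho<0$. With \eqref{crit} and \eqref{V}, this sign gives a bound that does not involve $b$:
\[
\sum\kappa_iV_i^2=\beta\,Vv+O(\lambda^2)\le C\lambda^2 .
\]
The negative terms on the left total at least $-Cs\lambda^2$. Hence $\kappa_iV_i^2\le Cs\lambda^2$ for every $i$.

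Let $0<\epsilon<1$, and consider an index with $\kappa_i\ge R_\epsilon s$. By \eqref{V}, $w_i^2\le C\kappa_is\lambda^2$. Lemma \ref{slow} then gives
\[
f_iw_i^2/\lambda^2\le C\epsilon s^2\cF .
\]
On the other hand, solving \eqref{dw} for $p_i$ and using \eqref{G2}, we find
\[
1+|\kappa_i|\le\frac C\lambda\Big(1+|q_i|+\frac{|w_i|}\lambda\Big).
\]
Therefore
\[
J_i\le Cf_i\frac{|w_i|}\lambda\Big(1+|q_i|+\frac{|w_i|}\lambda\Big)\le C\sqrt\epsilon\,(G'+s^2\cF).
\]
Fix $\epsilon$ so small that these indices contribute at most $\frac12c_1(G'+s^2\cF)$ to $C_1\sum J_i$.

Every other index has $|\kappa_i|\le R_\epsilon s$. For these,
\[
C_1J_i\le2C_1R_\epsilon sf_i|w_i|\le\tfrac12c_1s^2f_i+kf_iw_i^2,
\]
where we now fix $k=1+2C_1^2R_\epsilon^2/c_1$. So \eqref{claim} follows from \eqref{Lw}, for all $b$ and $\delta$.

\emph{Case II: $\lambda<2\delta$.} By \eqref{crit} and \eqref{V}, we have both $|w_i|\le Cb$ and $|w_i|\le C\delta(1+|\kappa_i|)$. If $\kappa_i\ge R_{1/b}\,s$, the first bound and Lemma \ref{slow} give $J_i\le Cs\cF$. Otherwise the second bound gives $J_i\le C\delta R_{1/b}^2s^2\cF$. So if $\delta$ is small in terms of $b$, then \eqref{Lw} gives $Lw\ge-C\cF$. This proves \eqref{claim}.

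From \eqref{claim} and \eqref{D},
\[
0\ge L(e^{kw}-1-bD)\ge(cb-Cke^{Ck})\cF .
\]
We fix $b$ so large that this is impossible, and then fix $\delta$ as Case II requires. This proves \eqref{goal}.

Both sides of \eqref{goal} vanish on $\partial\Omega$. Differentiating along $\nu$ there gives $2k\delta\,\mathbf e\cdot\nu(q)\le Cb$. As $\mathbf e$ is arbitrary, $\nu(q)$ is bounded on $\partial\Omega$. Finally, $\nu(q^l)=p\,\nabla^2u(X_l,\nu)+O(1)$ on $\partial\Omega$.
\end{proof}

\subsection{The Double Normal Derivative}

\begin{proposition}\label{double}
We have $|\nabla^2u|\le C$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $S$ range over the symmetric matrices of order $n-1$, and put
\[
\cK=\{(S,\psi):F(S\oplus R)>\psi\text{ for some }R\in\R\}.
\]
This set is open and convex. By Lemma \ref{alg}(a),
\begin{equation}\label{dil}
(S,\psi)\in\cK,\quad\psi\ge\psi_0,\quad\theta\ge1\quad\Longrightarrow\quad(\theta S,\psi)\in\cK .
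\end{equation}
If $S$ is the upper left block of an admissible matrix $A$ of order $n$, then interlacing and $f_i>0$ show that
\begin{equation}\label{block}
(S,\psi)\in\cK\quad\text{for all }\psi\le F(A).
\end{equation}

For $y\in\partial\Omega$ and $r\ge0$ define $\bar\psi(y)=\Psi(y,\varphi(y))$ and
\[
W(y,r)=\sqrt{1+|\nabla\uu+r\nu|^2},\qquad S(y,r)=\frac{(\nabla^2\uu-r\Pi)|_{T\partial\Omega}}{W(y,r)}.
\]
We regard $S(y,r)$ as a matrix, using local frames of $\partial\Omega$ that are orthonormal for $\sigma+d\varphi\otimes d\varphi$. By \eqref{tan}, the values $r=0$ and $r=v_\nu(y)$ give the tangential blocks of the second fundamental forms of the graphs of $\uu$ and $u$. By \eqref{block}, both values belong to
\[
I_y=\{r\ge0:(S(y,r),\bar\psi(y))\in\cK\}.
\]
Moreover $(S(y,0),\bar\psi(y))$ lies in a fixed compact set $\cK_0\subset\cK\cap\{\psi\ge\psi_0\}$.

For $0\le r<r'$ put $\hat W=(1-\frac r{r'})W(y,0)+\frac r{r'}W(y,r')$. Then
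\begin{equation}\label{comb}
S(y,r)=\theta\big(\vartheta S(y,0)+(1-\vartheta)S(y,r')\big),
\end{equation}
where $\vartheta=(1-\frac r{r'})W(y,0)/\hat W\in(0,1]$ and $\theta=\hat W/W(y,r)$. Since $W$ is convex in $r$, we have $\theta\ge1$. So by \eqref{dil}, $I_y$ is an interval $[0,r^*(y))$. The function $r^*$, with values in $(0,\infty]$, is lower semicontinuous. Hence $r^*-v_\nu$ attains a minimum $m_*\in(0,\infty]$ at some point $y_0$.

\emph{We claim that $m_*\ge c$.} We may assume $m_*\le1$. Then $r_0=r^*(y_0)$ lies in $[c,C]$. With $S_0=S(y_0,r_0)$, the pair $(S_0,\bar\psi(y_0))$ lies on $\partial\cK$. Choose an affine function $\ell(S,\psi)=\langle\gamma,S\rangle-\gamma_0(\psi)$ with gradient of length one, positive on $\cK$ and zero at this pair. By \eqref{dil}, $\ell(2S_0,\bar\psi(y_0))\ge0$. Therefore $\gamma_0(\bar\psi(y_0))=\langle\gamma,S_0\rangle\ge0$.

For $y$ near $y_0$ let
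\[
\Xi(y,r)=W(y,r)\,\ell(S(y,r),\bar\psi(y))=\langle\gamma,\nabla^2\uu-r\Pi\rangle-\gamma_0(\bar\psi(y))W(y,r).
\]
By the sign just found, $\Xi(y_0,\cdot)$ is concave. It vanishes at $r_0$, and $\Xi(y_0,0)\ge\dist(\cK_0,\partial\cK)\ge c$. So $\Xi_r(y_0,r_0)\le-c$. The implicit function theorem gives a function $\mu>0$ on a uniform neighborhood of $y_0$ in $\partial\Omega$, with
\[
\Xi(y,\mu(y))=0,\qquad\mu(y_0)=r_0,\qquad|\mu|_{C^2}\le C .
\]
Since $\mu(y)\notin I_y$, we have $\mu\ge r^*$. Thus $v_\nu\le\mu-m_*$ near $y_0$, with equality at $y_0$.

Using a cutoff, interpolate between $\mu-m_*$ near $y_0$ and a constant upper bound for $v_\nu$ elsewhere, and extend the result to $\Ob$. Lemma \ref{normal} then gives $\nabla^2u(\nu,\nu)(y_0)\le C$. Together with \eqref{tan}, Proposition \ref{mixed} and $\sum\kappa_i>0$, this bounds $h(y_0)$. As $K_{\psi_0}$ is closed, $h(y_0)$ lies in a fixed compact set of admissible matrices. By \eqref{block}, $(S(y_0,v_\nu(y_0)),\bar\psi(y_0))$ lies in a fixed compact subset of $\cK$. Since $S$ is Lipschitz in $r$, the claim follows.

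Now let $y$ be any boundary point. Apply \eqref{comb} with $r=v_\nu(y)$ and $r'=r+\frac12\min(m_*,1)\in I_y$. It shows that $(S(y,v_\nu(y)),\bar\psi(y))$ has the form $(\theta(\vartheta S+(1-\vartheta)S'),\psi)$, where
\[
(S,\psi)\in\cK_0,\quad(S',\psi)\in\overline\cK,\quad|S'|\le C,\quad c\le\vartheta\le1,\quad1\le\theta\le C .
\]
These pairs form a compact subset of $\cK$. Hence there are uniform constants $\epsilon,R>0$ with
\[
F\big((S(y,v_\nu(y))-\epsilon I)\oplus R\big)>\bar\psi(y)=F(h).
\]
Complete the tangential frame to a $g$-orthonormal frame. The entries $h_{\beta n}$, $\beta<n$, are bounded by \eqref{tan} and Proposition \ref{mixed}. So
\[
h\ge(S(y,v_\nu(y))-\epsilon I)\oplus(h_{nn}-C/\epsilon).
\]
Monotonicity of $F$ gives $h_{nn}\le R+C/\epsilon$. The lower bound for $h_{nn}$ follows from $\sum\kappa_i>0$.
\end{proof}

\section{Global Second Derivative Estimates}\label{s6}

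\begin{proposition}\label{global}
We have $|\nabla^2u|\le C$ on $\Ob$.
\end{proposition}

\begin{proof}
Since $\sum\kappa_i>0$, it suffices to bound the largest principal curvature $\kappa_1$. Fix a uniform $\tau_0>0$ with $\tau\ge2\tau_0$. For a constant $\beta\ge1$, consider
\[
\log\kappa_1-\log(\tau-\tau_0)+\beta\phi .
\]
By Proposition \ref{double}, we may assume that its maximum is attained at an interior point where $\kappa_1\ge1$. Extend the principal frame from that point by radial parallel transport. The same function with $h_{11}$ in place of $\kappa_1$ has a local maximum there. Put $b_i=h_{11;i}/\kappa_1$ and $\gamma_i=\tau_i/(\tau-\tau_0)$. Then $b_i=\gamma_i-\beta\phi_i$. By \eqref{key} and \eqref{tau},
\begin{equation}\label{max}
0\ge\frac1{\kappa_1}\sum f_ih_{11;ii}+\sum f_i(\gamma_i^2-b_i^2)+\frac{\tau}{\tau-\tau_0}\cQ+(c\beta-C)\cF-C\beta\cH .
\end{equation}
The Simons identity reads $h_{11;ii}=h_{ii;11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(\kappa_1)$. The second derivatives of $\Psi$ along $\Sigma$ are $O(\kappa_1)$. Differentiating \eqref{eq} twice therefore gives
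\begin{equation}\label{sim}
\frac1{\kappa_1}\sum f_ih_{11;ii}\ge\kappa_1\cH-\cQ-C\cF-\frac1{\kappa_1}F^{ij,kl}h_{ij;1}h_{kl;1}.
\end{equation}

Let $J=\{i:|\kappa_i|<\kappa_1/5,\ f_i>5f_1\}$. By \eqref{second} and the Codazzi equation $h_{1i;1}=h_{11;i}+O(1)$,
\[
-\frac1{\kappa_1}F^{ij,kl}h_{ij;1}h_{kl;1}\ge\frac43\sum_{i\in J}f_i\frac{h_{1i;1}^2}{\kappa_1^2}\ge\sum_{i\in J}f_ib_i^2-C\cF .
\]
For $i\notin J$ we have $f_i\le25\cQ/\kappa_1^2$. Also $b_i^2-\gamma_i^2\le C\beta^2\kappa_1$, because $|\gamma_i|\le C\kappa_1$. Hence
\[
\sum_{i\notin J}f_i(b_i^2-\gamma_i^2)\le C\beta^2\cQ/\kappa_1 .
\]
Insert these bounds and \eqref{sim} into \eqref{max}. Since $\tau/(\tau-\tau_0)\ge1+\tau_0$, we get
\[
0\ge(\kappa_1-C\beta)\cH+\Big(\tau_0-\frac{C\beta^2}{\kappa_1}\Big)\cQ+(c\beta-C)\cF .
\]
Fix $\beta$ so that the last coefficient is positive. As $\cH,\cQ\ge0$, one of the other two coefficients is negative. This bounds $\kappa_1$ at the maximum point, and hence everywhere.
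\end{proof}

\section{Existence by the Continuity Method}\label{s7}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (i) implies (ii). Lemma \ref{strict} gives uniqueness, and shows that (ii) implies (iii). Under \eqref{upper}, Proposition \ref{barrier}(a) reduces (iii) to $\cS_\varphi\ne\emptyset$. It remains to show that (iii) implies (i).

By Lemma \ref{strict} there is a strict $\uu\in\cS_\varphi\cap C^{4,\alpha}(\Ob)$. Let $\chi:(-\infty,\sup f)\to\R$ be an increasing diffeomorphism. For $0\le\theta\le1$ define $\Psi^\theta$ by
\[
\chi(\Psi^\theta(x,t))=\chi(\Psi(x,t))+(1-\theta)\big(\chi(F[\uu](x))-\chi(\Psi(x,\uu(x)))\big).
\]
Then $\Psi^\theta\ge\Psi=\Psi^1$. By Lemma \ref{alg}(a), $\Psi^\theta$ satisfies \eqref{f3}. Consider the problems
\[
F[u]=\Psi^\theta(x,u)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega .
\]
The function $\uu$ solves the one with $\theta=0$. Since $\Psi^\theta_t\ge0$, the linearized Dirichlet problem is invertible at every solution. By the implicit function theorem and Schauder theory, the set of $\theta$ with a solution in $C^{4,\alpha}(\Ob)$ is open. In particular it contains some $\theta_0>0$.

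For $\theta\ge\theta_0$, $\uu$ is a strict subsolution, uniformly in $\theta$. Every solution belongs to the set $\cS_\varphi$ of the original problem, so (iii) bounds $u_\nu$ from above. Sections \ref{s3}--\ref{s6} thus give a $C^2$ bound independent of $\theta\in[\theta_0,1]$. The curvatures stay in a compact subset of $\Gamma$, so the equations are uniformly elliptic at the solutions. They are also concave in $\nabla^2u$. The Evans--Krylov estimates up to the boundary (\cite{Kr}, \cite[Chapter 17]{GT}) give a uniform $C^{2,\alpha'}(\Ob)$ bound for some $\alpha'>0$. Schauder theory then gives a $C^{4,\alpha}$ bound. So the set of solvable $\theta$ is also closed in $[\theta_0,1]$, and it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Condition \eqref{serrin} implies $(\kappa',0)\in\Gamma$. So $\sum\kappa'_\beta>0$, and \eqref{upper} holds. By Proposition \ref{barrier}(b), $\cS_\varphi\ne\emptyset$. Theorem \ref{T2} now applies.
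\end{proof}

\begin{proof}[Proof of sufficiency in Corollary \ref{C}]
By Theorem \ref{T1}(a), we only need a subsolution. Let $x_0\in\Omega$, and let $\gamma:[0,l]\to\Ob$ be a shortest unit speed geodesic from $\partial\Omega$ to $x_0$. Put $y=\gamma(0)$. For $X\in T_{x_0}M$, let $X^\perp$ be the parallel field along $\gamma$ determined by the part of $X$ normal to $\gamma$.

For small $X$, choose curves from $\partial\Omega$ to $\exp_{x_0}X$ that depend in a $C^2$ way on $X$, reduce to $\gamma$ at $X=0$, and have variation field $X^\perp+(t/l)\langle X,\gamma'(l)\rangle\gamma'(t)$. Their length defines a $C^2$ function $\ell\ge d$ near $x_0$. At $x_0$ we have $\ell=d$ and $\nabla\ell=\gamma'$. The second variation formula and the curvature hypothesis give
\[
\nabla^2\ell(X,X)\le-\Pi_y(X^\perp,X^\perp).
\]
For $x_0\in\partial\Omega$ we simply take $\ell=d$.

Let $w=\Lambda e^{-b\ell}$, $p=bw(x_0)$ and $W=\sqrt{1+p^2}$. At $x_0$, the second fundamental form of the graph of $w$ is at least $\diag(p\kappa'(y)/W,\,bp/W^3)$. For $b$ large and then $\Lambda$ large, independently of $x_0$,
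\[
F[w](x_0)\ge f(\kappa'(y),0)+(cb-C)p^{-2}>\Psi .
\]
So for small $r$, the function $w-\dist(\cdot,x_0)^4+r^4/2$ is a strict subsolution on the closure of $V=\Ob\cap B_r(x_0)$. It is less than $\Lambda e^{-bd}$ on $\overline V\setminus V$, and greater than $\Lambda e^{-bd}$ in a neighborhood of $x_0$. Finitely many such neighborhoods cover $\Ob$. Lemma \ref{glue} then yields a subsolution.
\end{proof}

\section{Sharpness of the Boundary Conditions}\label{s8}

A solution is itself a subsolution. So the next proposition completes the proofs of Theorem \ref{T1}(b) and Corollary \ref{C}. Its two-step proof adapts Serrin's \cite{Se}; see also \cite{T90} and \cite[Section 14.4]{GT}.

\begin{proposition}
Suppose that $f(\kappa'(y_0),0)<\Psi(y_0,t_0)$ for some $y_0\in\partial\Omega$ and $t_0\in\R$. Then there is a smooth $\varphi$ for which \eqref{eq}--\eqref{bc} has no solution in $C^2(\Ob)$.
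\end{proposition}

\begin{proof}
Let $\varrho=\dist(\cdot,y_0)$. Fix $r_1$ so that $\varrho$ is smooth and $\Delta\varrho\ge1/(2\varrho)$ for $0<\varrho\le2r_1$. Let $\chi$ be a cutoff function with values in $[0,1]$, equal to $1$ on $[0,r_1/2]$ and to $0$ on $[r_1,\infty)$. For $r<r_1/2$ put
\[
z(\varrho)=\chi(\varrho)\sqrt{r/\varrho},\qquad w_1=t_0+\int_\varrho^\infty\frac{z}{\sqrt{1-z^2}}\qquad(\varrho\ge r).
\]
The function $w_1$ has a finite value $t_1$ and infinite slope at $\varrho=r$. The sum of the principal curvatures of its graph is $-z'-z\Delta\varrho\le C\sqrt r$. By Lemma \ref{alg}(a), $F[w_1]<\Psi(x,t_0)$ if $r$ is small.

Next put $k=d-\epsilon\varrho^2$, $V=\{x\in\Omega:k>0,\ \varrho<r\}$, and
\[
w_2=t_1+\epsilon^{-1}(\sqrt r-\sqrt k)\ \ge\ t_1\quad\text{on }\overline V .
\]
As $x\to y_0$ in $V$, $\kappa[w_2]$ tends to $(\kappa_1'(y_0)+2\epsilon,\dots,\kappa'_{n-1}(y_0)+2\epsilon,2\epsilon^2)$. The set $\{(x,\kappa):f(\kappa)\ge\Psi(x,t_0)\}$ is closed, by Lemma \ref{alg}(a). So we can fix $\epsilon$, and then $r$, such that also $F[w_2]<\Psi(x,t_0)$ in $V$.

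Let $u\in C^2(\Ob)$ be a solution with $\varphi\le t_0$ on $\partial\Omega\setminus B_r(y_0)$. A positive maximum of $u-w_1$ over $\Ob\setminus B_r(y_0)$ cannot be interior, since there we would have $F[w_1]\ge F[u]\ge\Psi(x,t_0)$. It cannot lie on $\partial\Omega$, and the infinite slope excludes $\Omega\cap\{\varrho=r\}$. So $u\le t_1$ on $\{\varrho=r\}$.

The same reasoning on $\overline V$, with the infinite slope now on $\{k=0\}$, gives $u\le w_2$. Hence $\varphi(y_0)\le t_1+\sqrt r/\epsilon$. It suffices to choose $\varphi$ violating this inequality.
\end{proof}

Finally we show that \eqref{upper} is the exact threshold in Theorem \ref{T2} for thin annuli $\Omega=\{r_0<|x|<r_1\}\subset\R^n$. If $\Psi$ is constant, \eqref{upper} holds on the outer sphere. On the inner sphere it reads $f(1/r_0,\dots,1/r_0,0)\le\Psi$.

\begin{proposition}\label{annulus}
Let $\Psi$ be constant, and suppose that $f(1/r_0,\dots,1/r_0,0)>\Psi$. If $r_1$ is close to $r_0$ and $\Lambda$ is large, then $\varphi=\Lambda|x|$ is a subsolution, but \eqref{eq}--\eqref{bc} has no solution in $C^2(\Ob)$.
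\end{proposition}

\begin{proof}
Choose $\epsilon\in(0,1)$ and $r_1>r_0$ so that
\[
f\Big(\frac{1-\epsilon}{r_1},\dots,\frac{1-\epsilon}{r_1},-\epsilon\Big)>\Psi .
\]
A radial function $u(r)$ has principal curvatures $(z/r,\dots,z/r,z')$, where $z=u'/W<1$. So $\Lambda|x|$ is a subsolution for large $\Lambda$.

A solution would be radial, by uniqueness. By monotonicity of $f$, it would satisfy $z'<-\epsilon$ wherever $z\ge1-\epsilon$. Hence
\[
z(r)\le1-\epsilon\min(1,r-r_0).
\]
This bounds $u(r_1)-u(r_0)=\int_{r_0}^{r_1}z(1-z^2)^{-1/2}\,dr$ from above, independently of $\Lambda$. For large $\Lambda$ this contradicts $u(r_1)-u(r_0)=\Lambda(r_1-r_0)$.
\end{proof}

\end{document}
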